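\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\title{Large values of $\zeta(1+it)$ with prescribed argument: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lamzouri's theorem on the frequency of large values of $\zeta(1+it)$ in a given direction. It uses only the mean value theorem for Dirichlet polynomials and elementary estimates, and it gives a sharper result in a wider range. The same argument yields the tail of the joint distribution of $|\zeta(1+it)|$ and $\arg\zeta(1+it)$.
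\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On the line $\re(s)=1$ the Riemann zeta function is governed by the small primes, and it becomes large when the numbers $p^{-it}$ line up. Littlewood showed in this way that $|\zeta(1+it)|\geq(e^\gamma+o(1))\log_2t$ for arbitrarily large $t$. He also proved the upper bound $(2e^\gamma+o(1))\log_2t$ under the Riemann Hypothesis; see \cite[Chapters VIII and XIV]{Ti}. (We write $\log_j$ for the logarithm iterated $j$ times.)

The frequency of large values was determined by Granville and Soundararajan \cite{GS}. They found that $|\zeta(1+it)|>e^\gamma\tau$ for a proportion $\exp(-(c+o(1))e^\tau/\tau)$ of the points $t\in[T,2T]$, where $c>0$ is explicit, $\tau\to\infty$ and $\tau\leq\log_2T-\log_3T$. Later work includes that of Dong \cite{Do} on lower order terms, of Aistleitner, Mahatab and Munsch \cite{AMM} on the largest values, and of Dong, Yang, Zhao and Zhou \cite{DYZZ} on small values.

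Lamzouri \cite{La} asked how the large values are spread in the complex plane. Put
\[
\zeta(s,y):=\prod_{p\leq y}\Big(1-\frac1{p^s}\Big)^{-1},\qquad R_y:=\zeta(1,y).
\]
For $\theta\in(-\pi,\pi]$ and $A>0$, define
\[
M_A(\theta,y):=\meas\Big\{t\in[T,2T]:\ \Big|\frac{\zeta(1+it)}{e^{i\theta}R_y}-1\Big|\leq\frac A{\log_2y}\Big\}.
\]
His main theorem \cite[Theorem 1]{La}, in which $A$ appears as an implied constant, states that for $1\ll y\leq\log T/\log_2T$,
\begin{equation}\label{old1}
T\exp\big(-y^{1-c_2/(\log_2y)^2}\big)\leq M_A(\theta,y)\leq T\exp\big(-y^{1-c_1/\log_2y}\big),
\end{equation}
with positive constants $c_1,c_2$. He also considered
\[
\Phi_T(\tau,\theta):=\frac1T\meas\{t\in[T,2T]:\ |\zeta(1+it)|>e^\gamma\tau,\ |\arg\zeta(1+it)|>\theta\}.
\]
Here $\log\zeta(s)$, and with it $\arg\zeta(s)$, is continued horizontally from the value $0$ at $\re(s)=+\infty$. For $1\ll\tau\leq\frac12\log_2T-2\log_3T$ and $(\log\tau)\sqrt{\log_2\tau/\tau}<\theta\ll1$, he proved \cite[Theorem 5]{La} that
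\begin{equation}\label{old2}
\Phi_T(\tau,\theta)=\exp\bigg(-\frac1\tau\exp\Big(\tau+\frac{\theta^2\tau}{2\log\tau}+O\Big(\frac{\theta^2\tau}{\log^2\tau}\Big)\Big)\bigg).
\end{equation}
For larger $\tau$ his lower bound depends on the Lang--Waldschmidt conjecture on linear forms in logarithms.

The proof of \eqref{old1} in \cite{La} first passes to a short Euler product by means of a zero-density theorem. It then evaluates high moments of the sum of $R_y$ and a twisted Euler product. This calls for mixed moments of Euler products, and for the uniform asymptotic formula of \cite{GS} for $\sum d_k(n)^2/n^2$ over smooth numbers. The proof of \eqref{old2} rests on a separate equidistribution theorem, derived from the trigonometric polynomials of Barton, Montgomery and Vaaler \cite{BMV}.

Our purpose is to prove \eqref{old1} without any of these tools. We need two short lemmas, both consequences of the mean value theorem for Dirichlet polynomials, and they give \eqref{old2} as well.

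\numberwithin{equation}{section}

\section{Statement of results and outline of the method}

\begin{theorem}\label{thm1}
Fix $\theta\in(-\pi,\pi]$ and $A>\theta^2/2$. Uniformly for $y_0(A,\theta)\leq y\leq\log T$, we have
\[
M_A(\theta,y)=T\exp\Big(-y^{\,1-(A-\theta^2/2)/\log_2y+O(1/(\log_2y)^2)}\Big),
\]
where the implied constant depends only on $A$ and $\theta$.
\end{theorem}

This implies \eqref{old1} with any $c_1>A-\theta^2/2$ and any $c_2>0$, and it closes the gap between the two exponents there. Some condition on $A$ is necessary. In Remark \ref{rem} we show that \eqref{old1} still holds for $A=\theta^2/2>0$, and that its lower bound fails for $A<\theta^2/2$. Thus we obtain \eqref{old1} for every $A$ for which it is true.

\begin{theorem}\label{thm2}
Fix $\Theta>0$, and fix $K$ sufficiently large in terms of $\Theta$. For $\tau$ large and $0\leq\theta\leq\Theta$, put
\[
y_\pm:=\exp\Big(\tau+\frac{\theta^2\tau}{2\log\tau}\pm K\Big(1+\frac{\theta^2\tau}{\log^2\tau}\Big)\Big).
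\]
Then
\[
\Phi_T(\tau,\theta)\leq e^{-y_-/\log y_-}\ \text{ if } y_-\leq\log T,
\qquad
\Phi_T(\tau,\theta)\geq e^{-y_+/\log y_+}\ \text{ if } y_+\leq\log T.
\]
\end{theorem}

We have $\log y_\pm\sim\tau$, and $\theta^2\tau/\log^2\tau>1$ for the angles allowed in \eqref{old2}. Hence \eqref{old2} holds unconditionally for $1\ll\tau\leq(1-c/\log_3T)\log_2T$, with $c=c(\Theta)$. This is about twice the range quoted above.

In \cite[Theorem 5]{La} the upper bound is stated up to $\tau=\log_2T$, and the conditional lower bound up to $\tau=\log_2T-\log10$. The proofs there, however, use Euler products whose lengths have the shape $y_\pm$, in results that require the length to be at most $\log T$. We have the same restriction, and we make no claim beyond it.

\subsection*{The method}
Lemma \ref{euler} says that $\zeta(1+it,y)$ approximates $\zeta(1+it)$ apart from a proportion $e^{-y/\log y}$ of the points $t$. Statements of this kind are proved with zero-density estimates in \cite[Proposition 1]{GS} and \cite[Lemma 2.4]{La}. We work with the quotient $\zeta(s)/\zeta(s,y)$ instead of its logarithm. This quotient is a sum over integers free of small prime factors, so zeros play no part. High moments of similar sums over such integers were used for character sums in \cite{BGGK}, and the first step in \eqref{coef} below is a form of a standard inequality; see \cite[Section 2]{BBSSZ}.

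Lemma \ref{kron} says that the $p^{-it}$ with $p\leq y$ are close to prescribed values on a set at least twice as large. The main saving over \cite[Section 7]{La} is that we ask for closeness only on average, with weight $1/p$. A product of Fej\'er kernels then suffices, and it works up to $y=\log T$. Such products go back to the proof of Kronecker's theorem by Bohr and Jessen \cite{BJ}. We use them as in the resonance method of Voronin \cite{Vo} and Soundararajan \cite{So}. The closest recent work is \cite{DYZZ}, where resonance weights give lower bounds for the measure of the set on which $|\zeta(1+it)|$ is small.

In deducing the theorems we borrow two ideas from \cite[Lemmas 5.1 and 6.2]{La}. The first is the inequality $|\log\zeta(1+it,y)|\leq\log R_y$. The second is to turn every prime through an angle of about $\theta/\log_2y$.

\subsection*{Notation and tools}
For $E\subset[T,2T]$ we write $\PP(E)=\meas(E)/T$, and we put $\|F\|^2=\frac1T\int_T^{2T}|F(t)|^2dt$. Implied constants are absolute unless we say otherwise. We use only the following classical facts.

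The mean value theorem \cite[Corollary 3]{MV1} states that, for any finite sum,
\begin{equation}\label{mv}
\Big\|\sum_nc_nn^{-it}\Big\|^2=\sum_n|c_n|^2\big(1+O(n/T)\big).
\end{equation}
Partial summation gives $\zeta(s)=\sum_{n\leq x}n^{-s}+\frac{x^{1-s}}{s-1}+\{x\}x^{-s}-s\int_x^\infty\{u\}u^{-s-1}du$ for $\re(s)>0$, $s\neq1$; see \cite[Theorem 1.12]{MV2}. Hence, with $s=\sigma+it$,
\begin{equation}\label{em}
\zeta(s)=\sum_{n\leq x}n^{-s}+O(1/T)\qquad(\sigma\geq1,\ T\leq t\leq2T,\ x\geq T^2).
\end{equation}
Mertens' estimates \cite[Theorem 2.7]{MV2} are
\begin{equation}\label{mertens}
P_y:=\log R_y=\log_2y+\gamma+O\Big(\frac1{\log y}\Big),\qquad
S_y:=\sum_{p\leq y}\frac1p=\log_2y+c_0+O\Big(\frac1{\log y}\Big),
\end{equation}
where $c_0=0.261\ldots$. Finally, we have the Chebyshev bounds $\prod_{p\leq y}p\leq4^y$ and $\pi(y)\ll y/\log y$. The latter gives
\begin{equation}\label{cheb}
\sum_{p\leq y}\frac1{p^\alpha}\ll\frac{y^{1-\alpha}}{\log y}\quad(0\leq\alpha\leq\tfrac34),\qquad
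\sum_{p>y}\frac1{p^\beta}\ll\frac{y^{1-\beta}}{\log y}\quad(\tfrac32\leq\beta\leq2).
\end{equation}

\section{Approximation of $\zeta(1+it)$ by a short Euler product}

\begin{lemma}\label{euler}
Let $y$ be large and $y\leq\log T$. Outside a set of probability at most $e^{-y/\log y}$, we have
\[
\log\zeta(1+it)=-\sum_{p\leq y}\log\Big(1-\frac1{p^{1+it}}\Big)+O\Big(\frac1{\log y}\Big).
\]
\end{lemma}

\begin{proof}
Let $Q=\prod_{p\leq y}p\leq T^2$, and let $\cN$ be the set of positive integers $n\leq T^4$ coprime to $Q$. Apply \eqref{em} with $x=T^4/d$, multiply by $\mu(d)d^{-s}$, and sum over $d\mid Q$. For $\sigma\geq1$ and $t\in[T,2T]$ this gives
\begin{equation}\label{sift}
\frac{\zeta(s)}{\zeta(s,y)}=1+\sum_ND_N(s)+O\Big(\frac{\log y}T\Big),
\qquad D_N(s):=\sum_{\substack{n\in\cN\\N<n\leq N^2}}\frac1{n^s},
\end{equation}
where $N$ runs through $y,y^2,y^4,\ldots$.

Put $\delta=16/\log y$. Fix $N$, let $k=\lceil y/(4\log N)\rceil\leq y/\log y$, and write $D_N(s)^k=\sum b(n)n^{-s}$, where $N^k<n\leq N^{2k}$. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. Then $0\leq b(n)\leq k^{\Omega(n)}$, and $k^{\Omega(n)}$ is completely multiplicative. Therefore
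\begin{equation}\label{coef}
\sum_n\frac{b(n)^2}{n^2}\leq\sum_n\frac{b(n)k^{\Omega(n)}}{n^2}
=\bigg(\sum_{\substack{n\in\cN\\N<n\leq N^2}}\frac{k^{\Omega(n)}}{n^2}\bigg)^k.
\end{equation}
Inserting the factor $(n/N)^\delta\geq1$ and using \eqref{cheb}, we see that the last sum is at most
\[
N^{-\delta}\bigg(\prod_{p>y}\Big(1-\frac k{p^{2-\delta}}\Big)^{-1}-1\bigg)
\ll N^{-\delta}\frac k{y\log y}\leq\frac{N^{-\delta}}{\log^2y}.
\]
We claim that, for an absolute constant $C_1$,
\begin{equation}\label{B}
B:=\sum_n\frac{b(n)^2}{n^2}\Big(1+\frac nT\Big)\leq\Big(\frac{C_1N^{-\delta}}{\log^2y}\Big)^k.
\end{equation}
If $k\geq2$, then $k\leq y/(2\log N)$, so $n\leq N^{2k}\leq e^y\leq T$ and the claim follows from \eqref{coef}. If $k=1$, then $n\leq T^4$, so $1+n/T\leq2n^{3/4}$ and $B\ll N^{-1/4}$. This suffices because $N\geq y$.

To identify the branch of the logarithm, we bound $D_N^*(t):=\sup_{\sigma\geq1}|D_N(\sigma+it)|$. We have $D_N^*(t)^k\leq\int_1^\infty|(D_N^k)'(\sigma+it)|\,d\sigma$. Minkowski's inequality and \eqref{mv} then give
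\[
\|(D_N^*)^k\|\ll\sqrt B\,\log(N^{2k})\int_1^\infty N^{-k(\sigma-1)}d\sigma=2\sqrt B.
\]
By \eqref{B} and Markov's inequality, there is an absolute constant $C_2$ such that
\[
\PP\Big(D_N^*>\frac{C_2N^{-\delta/4}}{\log y}\Big)\leq N^{-k\delta/2}\leq e^{-y/\log y}N^{-\delta/4}.
\]
The last step uses $N^k\geq e^{y/4}$ and $k\geq1$. Now $\sum_NN^{-\delta/4}=\sum_{j\geq0}e^{-4\cdot2^j}<1$. So outside a set of probability at most $e^{-y/\log y}$, the quotient in \eqref{sift} is $1+O(1/\log y)$ on the whole half-line $\sigma\geq1$. Its logarithm, continued from $\sigma=+\infty$, is then $O(1/\log y)$.
\end{proof}

\section{Prescribing the values $p^{-it}$}

\begin{lemma}\label{kron}
Let $y$ be large and $y\leq\log T$, and let $a_p$ $(p\leq y)$ be complex numbers of modulus $1$. On a set of probability at least $2e^{-y/\log y}$, we have
\[
G(t):=\sum_{p\leq y}\frac{|p^{-it}-a_p|}p\ll\frac1{\log y}.
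\]
\end{lemma}

\begin{proof}
Let $m_p=\lceil\epsilon\sqrt{y/p}\,\rceil$. By \eqref{cheb}, we can choose the absolute constant $\epsilon>0$ so that $\sum_{p\leq y}(m_p-1)\leq y/(2\log y)$. Put $w_p=\overline{a_p}\,p^{-it}$ and
\[
F(t):=\prod_{p\leq y}\big(1+w_p+\cdots+w_p^{m_p-1}\big),\qquad
H:=\prod_{p\leq y}m_p\leq e^{y/(2\log y)}.
\]
By unique factorization, $F$ is a Dirichlet polynomial with exactly $H$ nonzero coefficients, all of modulus $1$. Multiplication by $1-w_p$ replaces the factor at $p$ by $1-w_p^{m_p}$. So $(1-w_p)F$ has exactly $2H/m_p$ nonzero coefficients, again of modulus $1$. All these polynomials have length at most $y\prod_{p\leq y}p^{m_p-1}\leq ye^{y/2}\leq\sqrt T\log T$. Thus \eqref{mv} gives
\[
\|F\|^2\geq H/2,\qquad\|(1-w_p)F\|^2\ll H/m_p\ll H\sqrt{p/y}.
\]
By the triangle inequality and \eqref{cheb},
\[
\|GF\|\leq\sum_{p\leq y}\frac{\|(1-w_p)F\|}p\ll\frac{\sqrt H}{y^{1/4}}\sum_{p\leq y}\frac1{p^{3/4}}\ll\frac{\sqrt H}{\log y}.
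\]
Hence, for a large absolute constant $C_3$, the points with $G(t)>C_3/\log y$ contribute at most $H/4$ to $\|F\|^2$. The remaining points contribute at least $H/4$. Since $|F|^2\leq H^2$, they have probability at least $1/(4H)\geq2e^{-y/\log y}$.
\end{proof}

\section{Large values of $\zeta(1+it)$ in a given direction}

We first combine the two lemmas.

\begin{proposition}\label{prop}
Let $y$ be large and $y\leq\log T$.

\textup{(a)} Outside a set of probability at most $e^{-y/\log y}$, we have
\[
|\log\zeta(1+it)|\leq P_y+O(1/\log y).
\]

\textup{(b)} For each real $\theta$, there is a set of probability at least $e^{-y/\log y}$ on which
\begin{align*}
\log|\zeta(1+it)|&=P_y-\frac{\theta^2}{2S_y}+O\Big(\frac{\theta^4}{S_y^3}+\frac1{\log y}\Big),\\
\arg\zeta(1+it)&=\theta+O\Big(\frac{|\theta|^3}{S_y^2}+\frac1{\log y}\Big).
\end{align*}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{euler}, since $|\log(1-w/p)|\leq-\log(1-1/p)$ for $|w|\leq1$.

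For (b), let $\psi=\theta/S_y$ and $a_p=e^{i\psi(1-1/p)}$, and write $g_p(\psi)=-\log(1-a_p/p)$. The derivative of $w\mapsto\log(1-w/p)$ has modulus at most $2/p$ on the unit disc. So Lemmas \ref{euler} and \ref{kron} show that
\[
\log\zeta(1+it)=\sum_{p\leq y}g_p(\psi)+O\Big(\frac1{\log y}\Big)
\]
on a set of probability at least $2e^{-y/\log y}-e^{-y/\log y}$. We have $g_p'(0)=i/p$ and $g_p''(0)=-1/p$, and the next two derivatives are $O(1/p)$ on the real line. Since $\re g_p$ is even and $\im g_p$ is odd, it follows that
\[
\re g_p(\psi)=g_p(0)-\frac{\psi^2/2+O(\psi^4)}p,\qquad
\im g_p(\psi)=\frac{\psi+O(|\psi|^3)}p.
\]
Summing over $p\leq y$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\ell=\log_2y$ and $\kappa=A-\theta^2/2>0$. Let $K$ be a large constant, and define $z_\pm$ by
\[
\log z_\pm=\Big(1-\frac\kappa\ell\pm\frac K{\ell^2}\Big)\log y.
\]
We take $y$ large in terms of $K$, so that $z_\pm\leq y$ and the implied constants below depend only on $A$ and $\theta$. By \eqref{mertens},
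\[
P_{z_\pm}=P_y-\frac\kappa\ell+\frac{\pm K+O(1)}{\ell^2},\qquad S_{z_\pm}=\ell+O(1).
\]

\smallskip\noindent\textbf{The upper bound.}
Suppose that $t$ is counted by $M_A(\theta,y)$. Then $\log\zeta(1+it)=P_y+i(\theta+2\pi n)+\log(1+w)$ with $n\in\mathbb Z$ and $|w|\leq A/\ell$. Since $|\theta+2\pi n|\geq|\theta|$, we get
\begin{equation}\label{far}
|\log\zeta(1+it)|\geq\sqrt{P_y^2+\theta^2}-\frac A\ell+O\Big(\frac1{\ell^2}\Big)=P_y-\frac\kappa\ell+O\Big(\frac1{\ell^2}\Big).
\end{equation}
For large $K$ this exceeds $P_{z_-}+1/\ell^2$. So $t$ lies in the exceptional set of Proposition \ref{prop}(a) for $z_-$, and $M_A(\theta,y)\leq Te^{-z_-/\log z_-}$.

\smallskip\noindent\textbf{The lower bound.}
On the set given by Proposition \ref{prop}(b) for $z_+$, we have
\[
u:=\log\zeta(1+it)-P_y-i\theta=-\frac A\ell+\frac{K+O(1)}{\ell^2}.
\]
For large $K$ this gives $|e^u-1|\leq|u|+O(1/\ell^2)\leq A/\ell$. Hence $M_A(\theta,y)\geq Te^{-z_+/\log z_+}$.

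\smallskip
Finally $z_\pm/\log z_\pm=y^{1-\kappa/\ell+O(K/\ell^2)}$, which completes the proof.
\end{proof}

\begin{remark}\label{rem}
Suppose that $0<A\leq\theta^2/2$. The upper bound in \eqref{old1} remains true, because $M_A$ increases with $A$.

If $A<\theta^2/2$, then \eqref{far} holds with $\kappa<0$. Proposition \ref{prop}(a) then gives $M_A(\theta,y)\leq Te^{-y/\log y}$, so the lower bound in \eqref{old1} fails.

If $A=\theta^2/2$, apply Proposition \ref{prop}(b) to $z=y^{1-A/(4\ell^2)}$. Since $S_z=\ell+c_0+O(\ell^{-2})$, we obtain
\[
\re u=-\frac A\ell+\frac{A(c_0-1/4)}{\ell^2}+O(\ell^{-3}),\qquad\im u\ll\ell^{-2},
\]
with implied constants depending on $\theta$. As $\re u<0$ and $c_0>1/4$, we have $|e^u-1|\leq|u|\leq A/\ell$. So the lower bound in \eqref{old1} holds with $c_2=A/4$.
\end{remark}

\section{The joint distribution of the modulus and the argument}

\begin{proof}[Proof of Theorem \ref{thm2}]
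Put
\[
\eta=\frac1\tau+\frac{\theta^2}{\log^2\tau},\qquad V=\gamma+\log\tau+\frac{\theta^2}{2\log\tau},
\]
so that $\log y_\pm=\tau(1+\theta^2/(2\log\tau)\pm K\eta)$. We take $\tau$ so large that $K\leq\log\tau$ and $K^2\eta\leq1$. The implied constants below then depend only on $\Theta$. By \eqref{mertens},
\[
P_{y_\pm}=V\pm K\eta+O(\eta),\qquad S_{y_\pm}=\log\tau+O(1),\qquad1/\log y_\pm\ll\eta.
\]

\smallskip\noindent\textbf{The upper bound.}
If $t$ is counted by $\Phi_T(\tau,\theta)$, then
\[
|\log\zeta(1+it)|>\sqrt{(\gamma+\log\tau)^2+\theta^2}=V+O(\eta).
\]
For large $K$, this places $t$ in the exceptional set of Proposition \ref{prop}(a) for $y_-$.

\smallskip\noindent\textbf{The lower bound.}
Apply Proposition \ref{prop}(b) to $y_+$, with the angle $\theta+K\eta$. The square of this angle is $\theta^2+O(K\eta)$. So on a set of probability at least $e^{-y_+/\log y_+}$ we have
\[
\log|\zeta(1+it)|=\gamma+\log\tau+K\eta+O(\eta),\qquad\arg\zeta(1+it)=\theta+K\eta+O(\eta).
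\]
For large $K$, all these $t$ are counted by $\Phi_T(\tau,\theta)$.
\end{proof}

\end{document}
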